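\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Ass}[Thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ska}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}

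\begin{document}

\title{Periodic solutions of the $N$-vortex problem with arbitrary vorticities near a rough boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N\ge2$ point vortices with arbitrary nonzero strengths in a domain $\Om\subset\C$. Let $\Ga$ be a compact isolated component of $\pa\Om$ which is not a point. No regularity of $\Ga$ is assumed. We prove that for every $T>0$ there are infinitely many collision-free periodic solutions with minimal period $T$ in which all vortices circle $\Ga$ within any prescribed distance. The vortices may also be distributed at will among several such components. In particular, the $N$-vortex problem has periodic solutions of every minimal period in every bounded finitely connected domain, whatever the strengths are.

For identical vortices we also show that the boundary choreographies of Bartsch, Dai and Gebhard exist near every Lipschitz component, in domains of any connectivity. The proofs are variational.
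\end{abstract}

{\bf MSC 2020:} Primary: 37J46; Secondary: 37N10, 76B47

{\bf Key words:} point vortices; periodic solutions; nonsmooth domains; linking; choreography

\section{Introduction}\label{sec:intro}

Point vortices $z_1,\dots,z_N$ of strengths $\ka_1,\dots,\ka_N\in\R\setminus\{0\}$ in a domain $\Om\subset\C$ obey the equations
\begin{equation}\label{eq:HS}
\ka_j\dot z_j=-i\nabla_{z_j}H_\Om(z_1,\dots,z_N),\qquad j=1,\dots,N, \tag{HS}
\end{equation}
with the Kirchhoff--Routh function
\[
H_\Om(z_1,\dots,z_N)=\sum_{j\ne k}\ka_j\ka_kG(z_j,z_k)-\sum_{j=1}^N\ka_j^2h(z_j).
\]
Here
\begin{equation}\label{eq:G}
G(z,w)=-\frac1{2\pi}\log|z-w|-g(z,w)
\end{equation}
is the Dirichlet or a hydrodynamic Green function of $\Om$, and $h(z)=g(z,z)$ is the Robin function; see \cite{Fl,Lin}. The Hamiltonian is singular at collisions and at the boundary, and its level sets are in general not compact. It is therefore a nontrivial question whether \eqref{eq:HS} has periodic solutions for given $\Om$ and $\ka_1,\dots,\ka_N$.

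Most known solutions in general domains consist of small, rapidly rotating clusters. Such a cluster can sit near a critical point of $h$ \cite{BD,BG,GO} or, for $N=2$, follow a level line of $h$ \cite{BS}. Several clusters can replace the vortices of an equilibrium \cite{Ge}. Each cluster must have nonzero total strength, and these results require nondegeneracy or twist conditions. Tight dipoles near nondegenerate closed geodesics of a surface have recently been constructed in \cite{BP}.

Two papers are closest to ours. Bartsch, Dai and Gebhard \cite{BDG} found choreographies of $N$ identical vortices with small period near a boundary component of class $\cC^3$. They impose a hypothesis on $G$, which is verified in the version cited for simply connected bounded domains of class $\cC^{3,\alpha}$. F\'ejoz and Wang \cite{FW} study $N=2$ with arbitrary strengths in bounded domains of class $\cC^\infty$. For opposite signs they obtain periodic orbits on almost every energy level. Near the boundary they find periodic orbits or invariant tori in three situations: only one vortex is close to $\pa\Om$, the two are close to different components, or they form a tight pair. For two separate vortices which overtake each other along the same component they describe only the local structure.

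We prove the existence of periodic solutions near the boundary without any restriction on the number of vortices, on their strengths and signs, on the period, or on the regularity of the boundary. The component may be a polygon, a slit, a fractal curve, or a continuum that is not locally connected. In these solutions the vortices travel at very different distances from the boundary, and they overtake or meet each other many times per period. We also extend the existence of the choreographies from \cite{BDG} to Lipschitz components and all hydrodynamic Green functions.

The proofs use the linking method of Benci and Rabinowitz \cite{BR} in the form presented in \cite{HZ}. That $\cC^0$ conditions on a Hamiltonian force noncontractible periodic orbits is known from Biran, Polterovich and Salamon \cite{BPS}. The higher-dimensional Poincar\'e--Birkhoff theorems of \cite{CZ,FU} are also related, and \cite{FU} was applied to vortices in \cite{BS}. These theorems need a twist condition, which is not at hand near a rough boundary because critical points of $h$ may accumulate there. We replace it by an estimate of the action, a change of the symplectic form in regions that the relevant orbits cannot enter, and a deformation that controls $N$ partial actions at once.

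Section~\ref{sec:results} contains the results. In Section~\ref{sec:prelim} we explain the idea and set up the variational tools. The main theorem is proved in Section~\ref{sec:main}, and its hypothesis is verified for Green functions in Section~\ref{sec:green}. Section~\ref{sec:chor} treats the choreographies.

\section{Statement of results}\label{sec:results}

Let $\Om\subset\C$ be a domain, bounded or not. We call a connected component $\Ga$ of $\pa\Om$ \emph{admissible} if it is compact, has more than one point, and has positive distance from $\pa\Om\setminus\Ga$. In a bounded finitely connected domain every component other than a puncture is admissible.

For admissible $\Ga$ we put $d(z)=\dist(z,\Ga)$. The component $D$ of $(\C\cup\{\infty\})\setminus\Ga$ that contains $\Om$ is simply connected, so there is a conformal map $f$ from the unit disc $\D$ onto $D$. For $s_0$ close to $1$ the set
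\[
U=f\big(\{s_0<|\zeta|<1\}\big)
\]
is bounded and connected, meets $\Om$ and misses $\pa\Om$. Hence $U\subset\Om$, and $U$ contains all points of $\Om$ close to $\Ga$. We call $U$ a \emph{collar} of $\Ga$. The \emph{winding number} of a loop $\ga$ in $U$ is that of $f^{-1}\circ\ga$ around $0$.

Let $g\in\cC^\infty(\Om\times\Om)$ be symmetric, and define $G$ by \eqref{eq:G}. Let $\Ga_1,\dots,\Ga_N$ be admissible components, not necessarily distinct, with distance functions $d_1,\dots,d_N$. We call $G$ a \emph{Green function} if $g$ is harmonic in each variable and $\lim_{w\to\Ga_j}G(z,w)$ exists for all $z\in\Om$ and all $j$. This includes the Dirichlet and all hydrodynamic Green functions. By Proposition~\ref{prop:green} below, every Green function satisfies the following assumption.

\begin{Ass}\label{ass}
There are $u_1,\dots,u_N\in\cC^\infty(\Om)$ such that for all $j,k$:

\noindent (A1) The functions $2\pi h+\log d_j$, $d_j\nabla h$, $u_k$ and $d_j\nabla u_k$ are bounded near $\Ga_j$.

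\noindent (A2) As $d_j(w)\to0$, uniformly for $z$ in compact subsets of $\Om$,
\[
G(z,w)\to u_j(z),\qquad \nabla_1G(z,w)\to\nabla u_j(z),\qquad d_j(w)\nabla_2G(z,w)\to0 .
\]
\end{Ass}

\begin{Thm}\label{thm:main}
Let $N\ge2$, $\ka_1,\dots,\ka_N\in\R\setminus\{0\}$, $T>0$ and $\eps>0$ be arbitrary, and suppose that Assumption~\ref{ass} holds. Then there are thresholds $\bar n_1$, $\bar n_2(n_1)$, \dots, $\bar n_N(n_1,\dots,n_{N-1})$ in $\N$ such that for all integers $n_j\ge\bar n_j(n_1,\dots,n_{j-1})$ the system \eqref{eq:HS} has a $T$-periodic solution with the following properties:

\noindent (1) $z_j$ stays in a collar of $\Ga_j$, and $d_j(z_j(t))<\eps$ for all $t$.

\noindent (2) $z_j|_{[0,T]}$ has winding number $\sgn(\ka_j)\,n_j$.

\noindent (3) The trajectories $z_1(\R),\dots,z_N(\R)$ are pairwise disjoint.

\noindent If $\gcd(n_1,\dots,n_N)=1$, then $T$ is the minimal period. In particular, there are infinitely many geometrically distinct solutions with minimal period $T$ that satisfy (1) and (3).
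\end{Thm}

For identical vortices a little regularity gives solutions in which all vortices share one trajectory and stay far apart.

\begin{Thm}\label{thm:chor}
Let $\ka_1=\dots=\ka_N=1$ and let $G$ be a Green function. Suppose that the admissible component $\Ga$ is a Jordan curve which is locally a Lipschitz graph. Then there are $T_0,c>0$ such that for every $T\in(0,T_0)$ the system \eqref{eq:HS} has a solution with minimal period $T$ and the following properties:

\noindent (1) $z_k(t)=z_1\big(t+\frac{(k-1)T}N\big)$, and $z_1|_{[0,T]}$ has winding number $1$.

\noindent (2) $cT\le d(z_k(t))\le T/c$, and $|z_j(t)-z_k(t)|\ge c$ for $j\ne k$.

\noindent (3) If $\Ga$ is of class $\cC^1$ with length $L$, and $r=T/(2\pi L)$, then $d(z_k(t))=r+o(r)$ uniformly as $T\to0$. After a time shift, $z_1(2\pi r\,\cdot)$ converges in $\cC^1(\R/L\Z)$ to an arc-length parametrization of $\Ga$.
\end{Thm}

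\begin{Rem}\rm
a) In Theorem~\ref{thm:main} the trajectory of $z_j$ converges to $\Ga_j$ in the Hausdorff metric as $\eps\to0$. Indeed, let $p\in\Ga_j$ and let $q\in\Om$ be close to $p$. A loop with nonzero winding number in a thin enough collar separates $q$ from $p$, so it meets the segment $[p,q]$.

b) The thresholds $\bar n_j$ are not explicit and grow quickly with $j$. We make no claim about other winding numbers, for which strong close encounters can occur, or about components that are not isolated. We also do not know whether choreographies with winding number $1$ exist near every admissible component.

c) Under the stronger hypotheses of \cite{BDG} the choreographies form a $\cC^1$ branch, and the next term in Theorem~\ref{thm:chor}(3) is given by the curvature of $\Ga$. Theorem~\ref{thm:chor} does not contain these refinements.
\end{Rem}

\begin{Ex}\rm
Components consisting of one point have to be excluded. Let $p$ be a puncture of a bounded domain. The regular part of the Dirichlet Green function is smooth near $(p,p)$. For $N=2$, $\ka_1=-\ka_2=1$ and $w=z_1-z_2$, both $\dot z_1$ and $\dot z_2$ equal $-\frac{iw}{\pi|w|^2}+O(1)$ near $p$. Hence
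\[
\frac{\dd}{\dd t}\ska{z_1-p,iw}=-\frac1\pi+O\big(|w|+|z_1-p|\big),
\]
and no periodic solution stays close to $p$. Thus, in a bounded finitely connected domain, a boundary component is approached by periodic solutions for all $N$ and all strengths if and only if it is not a point.
\end{Ex}

\begin{Prop}\label{prop:green}
Every Green function satisfies Assumption~\ref{ass}.
\end{Prop}

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinates and the idea of the proof}

We rescale time by $T$ and put $K=-H_\Om$. We then look for $1$-periodic solutions of $\ka_j\dot z_j=Ti\nabla_{z_j}K$.

Fix an admissible $\Ga$ and a strength $\ka\neq0$. A \emph{chart} is a diffeomorphism $(\theta,a):U\to\R/\Z\times(0,a^0)$, defined on an open set $U\subset\Om$ containing all points of $\Om$ near $\Ga$, such that $a\to0$ if and only if $d\to0$, and such that $\dd\theta\wedge\dd a$ is $\ka/T$ times the Euclidean area form. Every collar carries a chart. At $z=f(se^{i\varphi})$ take
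\[
a=\frac{|\ka|}T\operatorname{area}f\big(\{s<|\zeta|<1\}\big),\qquad
\theta=\sgn(\ka)\,\frac{\int_0^\varphi|f'(se^{i\tau})|^2\,\dd\tau}{\int_0^{2\pi}|f'(se^{i\tau})|^2\,\dd\tau}.
\]
The degree of $\theta$ along a loop is $\sgn(\ka)$ times its winding number. We regard $U$ as a subset of the cylinder $Z=\R/\Z\times\R$. With one chart for each vortex the system becomes
\begin{equation}\label{eq:can}
\dot\theta_j=-\pa_{a_j}K,\qquad \dot a_j=\pa_{\theta_j}K,
\end{equation}
and its action is $\sum_j\oint a_j\,\dd\theta_j+\int_0^1K\,\dd t$.

For one vortex that runs $n$ times around the circle $a=\text{const}$, the action is $na$ plus the mean of $\ka^2h$. Since $h\to\infty$ at $\Ga$, this function of $a$ has a deep well when $n$ is large, for either sign of $\ka$. We place each vortex so much closer to the boundary than its predecessors that their interaction is small. We then cut off the Hamiltonian on both sides of each well and find a critical point by linking.

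The difficulty is to show that this critical point does not feel the cut-offs. At the cut-off away from $\Ga$ the motion is too slow to make $n$ turns. At the cut-off next to $\Ga$ the action should be too large. A rough boundary, however, may have many small bays, and an orbit can lower its action by circling them. The next subsection isolates this effect.

\subsection{An area estimate}

Fix a chart and a $\cC^1$ loop $\ga:\R/\Z\to U$ along which $\theta$ has degree $n\ge1$. For $(\theta,a)\in Z$ not on $\ga$, let $m_\ga(\theta,a)$ be the intersection number of $\ga$ with the ray $\{\theta\}\times(-\infty,a)$. Crossings with $\dot\theta>0$ count positively. The function $m_\ga$ is locally constant off $\ga$, vanishes for $a\le0$, and equals $n$ for large $a$. For bounded $\omega$ with compact support the change of variables formula gives
\begin{equation}\label{eq:m}
\int_Z\omega\,m_\ga\,\dd\theta\,\dd a=\oint_\ga\Big(\int_a^\infty\omega(\theta,a')\,\dd a'\Big)\dd\theta .
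\end{equation}

\begin{Lem}\label{lem:area}
Let $\rho,c_1,c_2,c_3>0$. Suppose that $d(\ga(t))\ge c_1\rho$ and $|\dot\ga(t)|\le c_2/\rho$ for all $t$, and that $m_\ga\le n$ on $\{z\in U:d(z)>c_3\rho\}$. Then
\[
\oint_\ga a\,\dd\theta\ge-C_*,\qquad\text{where}\quad C_*=\frac{|\ka|}T\,\frac{c_2(c_1+c_3)^3}{c_1^2}.
\]
\end{Lem}

\begin{proof}
The usual index $\ind(\ga,\cdot)$ of the plane curve $\ga$ is constant on the connected set $\Ga$. Put $v(z)=\ind(\ga,z)-\ind(\ga,\Ga)$. Then $v=0$ on $\{d<c_1\rho\}$, and $|v|=|m_\ga|$ on $U$. For $e\in\C$ and almost every $z$, the number $|v(z+e)-v(z)|$ is at most the number of $t$ with $\ga(t)\in[z,z+e]$. Therefore
\[
\int_\C|v(z+e)-v(z)|\,\dd z\le|e|\operatorname{length}(\ga)\le|e|\,c_2/\rho .
\]
If $d(z)\le c_3\rho$, then $v$ vanishes on a disc of radius $c_1\rho$ contained in $B_{(c_1+c_3)\rho}(z)$. Hence
\[
\pi c_1^2\rho^2|v(z)|\le\int_{|e|<(c_1+c_3)\rho}|v(z+e)-v(z)|\,\dd e .
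\]
Integration in $z$ yields $\int_{\{d\le c_3\rho\}}|v|\le c_2(c_1+c_3)^3/c_1^2$. Finally, \eqref{eq:m} with $\omega=1_U$ gives $\oint_\ga a\,\dd\theta=\int_U(n-m_\ga)\,\dd\theta\,\dd a$, and the integrand is nonnegative where $d>c_3\rho$.
\end{proof}

\subsection{The Hilbert space setting}\label{sec:hilbert}

In this subsection the coordinates on $Z$ are called $(\theta,y)$. Fix $J\ge1$, integers $n_j\ge1$ and numbers $\sigma_j>0$ for $j=1,\dots,J$. An element $\xi_j=(x_j,y_j)$ of $E_j=H^{1/2}(\R/\Z,\R^2)$ represents the loop $\ga_j(t)=(n_jt+x_j(t),y_j(t))$ in $Z$. Its mean value is $(\bar x_j,\bar y_j)$. We write
\[
\sigma_j^{1/2}y_j+i\sigma_j^{-1/2}x_j=\sum_{k\in\Z}c_ke^{2\pi ikt},\qquad
\|\xi_j\|^2=|c_0|^2+2\pi\sum_{k\in\Z}|k||c_k|^2,
\]
and let $\xi_j^+$ and $\xi_j^-$ be the parts with $k>0$ and $k<0$. Then
\[
\oint_{\ga_j}y\,\dd\theta=n_j\bar y_j+\tfrac12\|\xi_j^+\|^2-\tfrac12\|\xi_j^-\|^2
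\]
for smooth loops, and we use this as a definition on $E_j$. Put $E=E_1\times\dots\times E_J$, with the corresponding subspaces $E^\pm$.

We call a smooth function $F$ on a product of cylinders \emph{tame} if it is bounded together with each of its derivatives, and if for each $j$ its derivative along the $j$-th factor vanishes when $|y_j|$ is large. For tame $F$ on $Z^J$ consider
\[
\cA(\xi)=\sum_{j=1}^J\oint_{\ga_j}y\,\dd\theta+\int_0^1F\big(\ga_1(t),\dots,\ga_J(t)\big)\,\dd t .
\]
We also admit the \emph{shifted case}, in which $J=1$, $F$ is tame on $Z^N$, and the integrand is $F\big(\ga(t),\ga(t+\frac1N),\dots,\ga(t+\frac{N-1}N)\big)$.

The following facts are standard, see \cite[Chapter 3]{HZ}. The functional $\cA$ is of class $\cC^1$, and
\[
\nabla\cA(\xi)=\xi^+-\xi^-+\cK(\xi)
\]
with a globally Lipschitz map $\cK$. The range of $\cK$ is relatively compact because $\nabla F$ is bounded and $E\subset L^2$ is compact. Critical points are smooth. In the unshifted case they are the $1$-periodic solutions of $\dot\theta_j=-\pa_{y_j}F$, $\dot y_j=\pa_{\theta_j}F$ with $\deg\theta_j=n_j$. Moreover, $\cA$ is invariant under integer translations of the $\bar x_j$.

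\begin{Lem}\label{lem:PS}
a) If $\nabla\cA(\xi^\nu)\to0$, then a subsequence of $\xi^\nu$ converges modulo these translations.

b) In the unshifted case almost every $A\in\R$ satisfies $\inf\{\|\nabla\cA(\xi)\|:\cA(\xi)=A\}>0$.
\end{Lem}

\begin{proof}
a) The parts $(\xi^\nu)^\pm$ converge along a subsequence, in $E$ and almost everywhere, because $\cK$ has relatively compact range. If $|\bar y_j^\nu|\to\infty$, then dominated convergence gives $\pa_{\bar y_j}\cA(\xi^\nu)\to n_j\ne0$, which is impossible.

b) By a) it suffices to show that the critical values form a null set. We use the usual argument for the action spectrum, cf.\ \cite[Chapter 5]{HZ}. Let $\Phi^t$ be the flow of $F$, lifted to $\R^{2J}$, and put $\xi_p(t)=\Phi^t(p)-t(\Phi^1(p)-p)$ for $t\in[0,1]$. The map $p\mapsto\xi_p\in E$ is of class $\cC^1$, and $p\mapsto\cA(\xi_p)$ is of class $\cC^\infty$. Every critical point of $\cA$ equals some $\xi_p$, and this $p$ is a critical point of $p\mapsto\cA(\xi_p)$. Now apply Sard's theorem.
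\end{proof}

\begin{Lem}\label{lem:bounds}
Let $P$ be tame on $Z$ with $|\pa_yP|\le\sigma_j^{1/2}$. Then
\[
\oint_{\ga_j}y\,\dd\theta+\int_0^1P(\ga_j)\,\dd t\quad
\begin{cases}
\ \ge n_j\bar y_j+\min_\theta P(\theta,\bar y_j)-1&\text{if }\xi_j^-=0,\\
\ \le n_j\bar y_j+\max_\theta P(\theta,\bar y_j)+1&\text{if }\xi_j^+=0.
\end{cases}
\]
\end{Lem}

\begin{proof}
Put $s=\sigma_j^{1/2}\|y_j-\bar y_j\|_{L^2}$. Then $\frac12\|\xi_j^++\xi_j^-\|^2\ge\pi s^2$. Replacing $y_j$ by $\bar y_j$ in $P$ changes the integral by at most $s$, and $\pi s^2-s\ge-1$.
\end{proof}

Given a box $Q=\prod_j[\beta_j,\alpha_j]$ and an interior point $y^*$ of $Q$, we set
\begin{gather*}
X=\{\xi:\ \xi^+=0,\ \bar x=0,\ \bar y=y^*\},\\
Y=\{\xi:\ \xi^-=0,\ \bar y\in Q\},\qquad \pa Y=\{\xi:\ \xi^-=0,\ \bar y\in\pa Q\}.
\end{gather*}

\begin{Prop}\label{prop:link}
Let $\cA_1,\dots,\cA_J\in\cC^1(E)$ be invariant under integer translations of the $\bar x_j$, with $\cA_J=\cA$. Let $A_j^-<A_j^+$ be numbers such that:

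\noindent (L1) $\cA_j<A_j^+$ on $X$ and $\cA_j>A_j^-$ on $Y$, for every $j$.

\noindent (L2) Every point of $\pa Y$ satisfies $\cA_j\ge A_j^+$ for some $j$.

\noindent (L3) For $j<J$ one has $\ska{\nabla\cA_j,\nabla\cA}>0$ wherever $\cA_j\in\{A_j^-,A_j^+\}$.

\noindent Then $\cA$ has a critical point with $A_j^-\le\cA_j\le A_j^+$ for all $j$.
\end{Prop}

\begin{proof}
Let $\varphi^s$ be the flow of $-\nabla\cA$. All the sets $\{\cA_j<A_j^+\}$ and $\{\cA_j\le A_j^-\}$ are positively invariant; for $j<J$ this follows from (L3). By (L1) and (L2), $\varphi^s(X)$ never meets $\pa Y$.

Fix $S>0$. We claim that $\varphi^S(X)$ meets $Y$. Write the points of $X$ as $\xi=\xi^*+\eta$ with $\xi^*=(0,y^*)$ and $\eta\in E^-$. By variation of constants, $(\varphi^s\xi)^-=0$ is equivalent to
\[
\eta=\int_0^se^{-s'}\cK\big(\varphi^{s'}(\xi^*+\eta)\big)^-\,\dd s'.
\]
The right hand side is continuous in $(s,\eta)$, takes its values in a fixed compact set, and vanishes for $s=0$. By the Leray--Schauder continuation theorem \cite{LS}, the solutions $(s,\eta)$ of such an equation contain a connected set that joins $(0,0)$ to $\{S\}\times E^-$. On this set the component $\bar y$ of $\varphi^s\xi$ starts at $y^*$ and never lies in $\pa Q$. It thus remains in $Q$, which proves the claim.

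Choose $\xi\in X$ with $\varphi^S\xi\in Y$. By (L1) and positive invariance, $A_j^-<\cA_j(\varphi^s\xi)<A_j^+$ for all $j$ and all $s\in[0,S]$. For some such $s$ we have $\|\nabla\cA(\varphi^s\xi)\|^2\le(A_J^+-A_J^-)/S$. Let $S\to\infty$ and apply Lemma~\ref{lem:PS}\,a).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We write $K=\sum_jV_j(z_j)+\sum_{k<j}W_{kj}(z_k,z_j)$, where
\[
V_j=\ka_j^2h-2\ka_j\sum_{l>j}\ka_lu_l,\qquad W_{kj}(z,w)=-2\ka_k\ka_j\big(G(z,w)-u_j(z)\big).
\]
Thus a vortex very close to the wall is absorbed into the potentials of the others, as in regime~I of \cite{FW}. Put $\lambda_j=\ka_j^2/2\pi$. By (A1) we can choose collars $U_j$ of $\Ga_j$ on which $d_j<\min\{\eps,1\}$ and
\begin{equation}\label{eq:V}
V_j>0,\qquad|V_j+\lambda_j\log d_j|\le C,\qquad d_j|\nabla V_j|\le C .
\end{equation}
Let $(\theta_j,a_j)$ be the chart of $U_j$ for the strength $\ka_j$. The symbol $\nabla$ and the speed $|\dot z_j|$ always refer to the Euclidean metric of $\C$.

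\subsection{The modified system}

For $j=1,\dots,N$ in turn we construct three smooth functions on $Z$: a tame potential $P_j$, a cut-off $\chi_j\in\cC_c^\infty(U_j,[0,1])$, and a weight $\mu_j\ge1$ with $\mu_j-1\in\cC_c^\infty(U_j)$. With them we define $K_0=0$ and
\[
S_j=\sum_{k<j}\chi_k(z_k)W_{kj}(z_k,z_j),\qquad R_j=\chi_j(z_j)S_j,\qquad K_j=K_{j-1}+P_j(z_j)+R_j .
\]
The modified system on $Z^N$ is
\begin{equation}\label{eq:mod}
\mu_j\dot\theta_j=-\pa_{a_j}K_N,\qquad\mu_j\dot a_j=\pa_{\theta_j}K_N .
\end{equation}
It takes the canonical form of Section~\ref{sec:hilbert} in the global coordinates $(\theta_j,y_j)$ on $Z$, where
\[
y_j=a_j-\int_{a_j}^\infty\big(\mu_j(\theta_j,a')-1\big)\,\dd a',
\]
because $\dd\theta_j\wedge\dd y_j=\mu_j\,\dd\theta_j\wedge\dd a_j$. In these coordinates $K_j$ is tame. We denote its action functional on $E_1\times\dots\times E_j$ by $\cA_j$, and put $\cA_0=0$. The gradient with respect to the variables $(\theta_k,y_k)$, $k\le j$, is denoted by $\pa^{(j)}$.

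The construction also produces numbers $B_j>0$ and $\tau_j>0$, starting from $B_0=0$. Suppose that it has been carried out for all indices below $j$. We proceed in five steps, and omit the index $j$ on auxiliary objects.

\medskip\noindent\emph{Step 1: the cut-off away from the boundary.}
By (A2) there is $\alpha_j\in(0,a_j^0/3)$ such that $\{0<a_j\le2\alpha_j\}$ misses the supports of $\chi_1,\dots,\chi_{j-1}$, and such that for $z_j$ in this set
\begin{equation}\label{eq:S}
|S_j|\le\tfrac18,\qquad d_j|\nabla_{z_j}S_j|\le1,\qquad|\pa^{(j-1)}S_j|\le\tfrac1N\min_{k<j}\tau_k .
\end{equation}
For $j=1$ we have $S_1=0$ and there is no condition. Take a smooth function $\psi(a_j)\in[0,1]$ with $\psi=1$ for $a_j\le\alpha_j$ and $\psi=0$ for $a_j\ge2\alpha_j$. On $\{a_j>0\}$ put $\tilde V=\psi V_j$, and let $\ell=\max_{a_j\ge\alpha_j}\tilde V$. The set $\{\tilde V\le\ell+1\}$ stays away from $a_j=0$. Hence there is $\Theta$ with
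\begin{equation}\label{eq:Theta}
|\pa_{a_j}\tilde V|+|\pa_{a_j}(\psi S_j)|\le\Theta\qquad\text{whenever }\tilde V(z_j)\le\ell+1 .
\end{equation}

\medskip\noindent\emph{Step 2: the winding number and the box.}
Put $y_j^*=\alpha_j/2$ and $M_j=\max_\theta V_j(\theta,y_j^*)$. Choose $\bar n_j$ with
\[
\bar n_j>\Theta+1,\qquad\bar n_jy_j^*\ge B_{j-1}+M_j+2j+3 .
\]
Let any $n_j\ge\bar n_j$ be given, and put $B_j=B_{j-1}+n_jy_j^*+M_j+2$. Then $n_j\alpha_j\ge B_j+2j+1$. Since $V_j>0$ and $V_j\to\infty$ at $\Ga_j$, there is $\beta_j\in(0,y_j^*)$ such that
\begin{equation}\label{eq:box}
n_ja+\min_\theta V_j(\theta,a)\ge B_j+2j+1\qquad\text{for }a\in\{\beta_j,\alpha_j\}.
\end{equation}

\medskip\noindent\emph{Step 3: the cut-off next to the boundary.}
Fix a smooth function $\phi_0$ with $0\le\phi_0'\le1$ that is the identity on $(-\infty,0]$ and constant on $[1,\infty)$. For $b>3+\max_{a_j\ge\beta_j}\tilde V$ put
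\[
\phi(s)=b+\phi_0(s-b),\qquad P_j=\phi(\tilde V),\qquad\chi_j=\psi\,\phi'(\tilde V).
\]
Both functions are constant near $a_j=0$, and we extend them by these constants to $a_j\le0$. Consider the shell $\Sigma=\{b-1<\tilde V<b+1\}$, on which $\psi=1$, and put $\rho=e^{-b/\lambda_j}$. By \eqref{eq:V} and \eqref{eq:S} there are constants $c_1,c_2,c_3$, \emph{independent of $b$}, such that
\begin{gather}
d_j\ge c_1\rho\quad\text{and}\quad\frac T{|\ka_j|}\big(|\nabla P_j|+|\nabla_{z_j}R_j|+1\big)\le\frac{c_2}\rho\qquad\text{for }z_j\in\Sigma,\label{eq:shell}\\
P_j<b-2\qquad\text{on }\{z\in U_j:d_j(z)>c_3\rho\}.\label{eq:deep}
\end{gather}
Let $C_*$ be the corresponding constant from Lemma~\ref{lem:area}, and put $D_j=B_j+2j+3$. We now fix $b$, requiring in addition that $b>C_*+D_j+1$.

\medskip\noindent\emph{Step 4: the weight.}
A \emph{bay} is a component of $\{P_j<b-1\}\subset Z$ that meets $\{P_j<b-2\}$ and in which every loop has $\deg\theta_j=0$. The set $\{a_j\ge\beta_j\}$ lies in one component of $\{P_j<b-1\}$, and this component is not a bay. So each bay lies in $\{0<a_j<\beta_j\}$ and meets the compact set $\{P_j\le b-2,\ a_j\le\beta_j\}$. Hence there are only finitely many bays $O_1,O_2,\dots$, possibly none. Choose
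\[
0\le\omega_l\in\cC_c^\infty\big(O_l\cap\{P_j<b-2\}\big)\quad\text{with}\quad\int\omega_l\,\dd\theta_j\,\dd a_j=1 .
\]

A \emph{shell loop} is a $\cC^1$ loop $\ga$ in $\Sigma$ with $\deg\theta_j=n_j$ and $|\dot\ga|\le c_2/\rho$. Such a loop misses the bays, so $m_\ga$ has a constant integer value $m_l$ on $O_l$. The closure of $\Sigma$ is compact in $U_j$. By the speed bound and \eqref{eq:m} there is therefore $M\in\N$ with $|\oint_\ga a_j\,\dd\theta_j|\le M$ and $|m_l|\le M$ for all shell loops and all $l$. We define
\[
\mu_j=1+\Lambda\sum_l(2M+1)^l\omega_l,\qquad\Lambda=M+b+D_j+2 .
\]
Note that $y_j=a_j$ on $\{a_j\ge\beta_j\}$.

\begin{Lem}\label{lem:shell}
Every shell loop satisfies $\big|\oint_\ga y_j\,\dd\theta_j+\int_0^1P_j(\ga)\,\dd t\big|>D_j$.
\end{Lem}

\begin{proof}
We have $b-1<P_j\le b+1$ along $\ga$, and \eqref{eq:m} gives
\[
\oint_\ga y_j\,\dd\theta_j=\oint_\ga a_j\,\dd\theta_j-\Lambda\sum_l(2M+1)^lm_l .
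\]
Suppose that some $m_l$ is nonzero. Since $|m_l|\le M$ for all $l$, the last sum is a nonzero integer. The quantity in question is then at least $\Lambda-M-(b+1)>D_j$.

Now suppose that all $m_l$ vanish. Let $z\in U_j$ with $d_j(z)>c_3\rho$, and let $O$ be the component of $\{P_j<b-1\}$ that contains $z$; see \eqref{eq:deep}. Then $m_\ga$ is constant on $O$. If $O$ is a bay, this constant is $0$. Otherwise $O$ contains a noncontractible loop, and hence a simple closed curve separating the two ends of $Z$. The loop $\ga$ lies on one side of this curve, and on the other side $m_\ga$ equals $0$ or $n_j$. In all cases $m_\ga(z)\le n_j$. By Lemma~\ref{lem:area} the quantity in question is at least $b-1-C_*>D_j$.
\end{proof}

\noindent\emph{Step 5: the action levels and the tolerance.}
Choose $\sigma_j>\sup|\pa_{y_j}P_j|^2$. This fixes the norm of $E_j$. By Lemma~\ref{lem:PS}\,b) there are
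\[
A_j^-\in(-2j-1,-2j),\qquad A_j^+\in(B_j,B_j+1)
\]
and $\delta_j>0$ such that $\|\nabla\cA_j\|\ge\delta_j$ wherever $\cA_j=A_j^\pm$. Choose $\tau_j>0$ so small that every tame function $F$ on $Z^N$ with $|\pa^{(j)}F|\le\tau_j$ satisfies:

\smallskip
\noindent (T1) $|\pa_{a_j}F|\le1$ everywhere, and $|\nabla_{z_j}F|\le1$ for $z_j\in\Sigma$.

\noindent (T2) $|\pa^{(j)}K_j|\,|\pa^{(j)}F|\le\frac18$.

\noindent (T3) The gradient of $\int_0^1F\,\dd t$ with respect to $(\xi_1,\dots,\xi_j)$ has norm less than $\delta_j$.

\smallskip\noindent
This choice involves only objects with index at most $j$, and it completes the construction.

Put $F_j=K_N-K_j=\sum_{l>j}(P_l+R_l)$. By \eqref{eq:S} we have $|\pa^{(j)}F_j|\le\tau_j$. So (T1)--(T3) hold for $F=F_j$. Also $|R_j|\le\frac18$ for every $j$.

\subsection{Existence of a critical point}

We apply Proposition~\ref{prop:link} with $J=N$, $Q=\prod_j[\beta_j,\alpha_j]$ and $y^*=(y_1^*,\dots,y_N^*)$. On $\{\beta_j\le y_j\le\alpha_j\}$ we have $y_j=a_j$ and $P_j=V_j$. Lemma~\ref{lem:bounds} therefore gives
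\begin{align*}
\cA_j&\le\sum_{k\le j}(n_ky_k^*+M_k+2)=B_j<A_j^+&&\text{on }X,\\
\cA_j&\ge\sum_{k\le j}\big(n_k\bar y_k+\min_\theta V_k(\theta,\bar y_k)-2\big)\ge-2j>A_j^-&&\text{on }Y.
\end{align*}
This is (L1). If $\xi\in Y$ and $\bar y_j\in\{\beta_j,\alpha_j\}$, then the second line and \eqref{eq:box} give $\cA_j\ge B_j+1>A_j^+$. This is (L2). Condition (L3) follows from (T3).

We obtain a $1$-periodic solution $(z_1,\dots,z_N)$ of \eqref{eq:mod} with $\deg\theta_j=n_j$ and $A_j^-\le\cA_j\le A_j^+$ for all $j$. In particular $|\cA_j-\cA_{j-1}|\le B_j+2j+2$, and hence
\begin{equation}\label{eq:window}
\Big|\oint y_j\,\dd\theta_j+\int_0^1P_j(z_j)\,\dd t\Big|<D_j\qquad\text{for all }j .
\end{equation}

\subsection{Removing the modifications}

Along the solution, $\frac{\dd}{\dd t}K_j$ is the Poisson bracket of $K_j$ and $F_j$. By (T2) its modulus is at most $\frac18$. Since $P_j=K_j-K_{j-1}-R_j$, it follows that
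\begin{equation}\label{eq:osc}
\max_tP_j(z_j(t))-\min_tP_j(z_j(t))\le\tfrac12 .
\end{equation}
Fix $j$. We exclude three possibilities.

Suppose first that $a_j\ge\alpha_j$ at some time. By \eqref{eq:osc} we have $P_j\le\ell+1<b$ at all times, so $P_j=\tilde V$ and $\chi_j=\psi$ near the loop $z_j$. Then \eqref{eq:Theta}, (T1) and $\mu_j\ge1$ give $|\dot\theta_j|\le\Theta+1<n_j$. This contradicts $\deg\theta_j=n_j$.

Suppose next that $z_j$ meets the support of some $\omega_l$. By \eqref{eq:osc} we have $P_j<b-1$ at all times. So $z_j$ stays in the bay $O_l$, and $\deg\theta_j=0$. This is again a contradiction.

Suppose finally that $P_j\ge b$ at some time. Then $P_j>b-1$ at all times. On $\{a_j\le0\}\cup\{\tilde V\ge b+1\}$ the $j$-th component of the vector field vanishes, whatever the other variables are. The loop $z_j$ is not constant, so it avoids this set and lies in $\Sigma$. There $\mu_j=1$, and \eqref{eq:shell} and (T1) give $|\dot z_j|\le c_2/\rho$. Thus $z_j$ is a shell loop, and Lemma~\ref{lem:shell} contradicts \eqref{eq:window}.

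Consequently $P_j=V_j$, $\chi_j=1$ and $\mu_j=1$ near the trajectory of $z_j$, for every $j$. So $K_N=K$ near the solution, which therefore solves \eqref{eq:can}. Scaling time back, we obtain a $T$-periodic solution of \eqref{eq:HS} with properties (1) and (2). Property (3) holds because the $\chi_j$ have disjoint supports.

If $T/m$ is a period, then $m$ divides every $n_j$. So $T$ is minimal when $\gcd(n_1,\dots,n_N)=1$. There are infinitely many such choices, for instance with $n_2$ a large prime, and different choices give geometrically distinct solutions. \qed

\section{Proof of Proposition~\ref{prop:green}}\label{sec:green}

Fix $\Ga=\Ga_j$, and let $D$, $f$ and $s_0$ be as in Section~\ref{sec:results}. For $z=f(\zeta)$ put $\delta(z)=1-|\zeta|$. Apply the theorems of Koebe and Bieberbach \cite[Chapter 1]{Po} to $f$ on the disc $B_{1-|\zeta|}(\zeta)$, and the Schwarz lemma to $f^{-1}$ on $B_{d(z)}(z)$. Near $\Ga$ this gives
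\begin{equation}\label{eq:koebe}
\tfrac14\delta|f'|\le d\le2\delta|f'|,\qquad\delta|f''|\le4|f'| .
\end{equation}
The Robin function of $D$ is $h_D=-\frac1{2\pi}\log\big((1-|\zeta|^2)|f'(\zeta)|\big)$. Hence $2\pi h_D+\log d$ and $d\nabla h_D$ are bounded near $\Ga$. Estimates of this kind are classical, cf.\ \cite{Fl,Gu}.

Let $s_0<s_1<s_2<1$. Suppose that $v$ is harmonic on $\{s_1\le|\zeta|<1\}$ and tends to a constant $v_0$ as $|\zeta|\to1$. The circular means of $v$ are affine in $\log|\zeta|$. So $v_0=\cM v$, where $\cM$ is a fixed linear combination of the means over $|\zeta|=s_1$ and $|\zeta|=s_2$. Let $\|v\|$ be the maximum of $|v|$ on these two circles. Comparison with $\log|\zeta|$ and the interior gradient estimate give
\begin{equation}\label{eq:ann}
|v(\zeta)-v_0|+(1-|\zeta|)|\nabla v(\zeta)|\le C\|v\|(1-|\zeta|)\qquad\text{for }s_2\le|\zeta|<1 .
\end{equation}

Put $u(z)=u_j(z)=\lim_{w\to\Ga}G(z,w)$. Given a compact subset of $\Om$, choose $s_1$ so that $f(\{|\zeta|\ge s_1\})$ misses a compact neighborhood of it. For $z$ in this neighborhood apply the above to $v=G(z,f(\cdot))$. We find that $u(z)=\cM G(z,f(\cdot))$ is harmonic in $z$, and by \eqref{eq:koebe} and \eqref{eq:ann} that
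\[
|G(z,w)-u(z)|+d(w)|\nabla_2G(z,w)|\le C\delta(w).
\]
Since $G(\cdot,w)-u$ is harmonic, its gradient is also $O(\delta(w))$ on the given compact set. This proves (A2).

Next let $G_\D$ be the Dirichlet Green function of the disc, and put
\[
k(\zeta,\zeta')=G\big(f(\zeta),f(\zeta')\big)-G_\D(\zeta,\zeta'),\qquad\tilde u=u\circ f .
\]
The function $k$ extends smoothly across the diagonal, with $k(\zeta,\zeta)=(h_D-h)(f(\zeta))$. It is symmetric and harmonic in each variable. As $|\zeta|\to1$ it tends to $\tilde u(\zeta')$, and by \eqref{eq:ann} it does so uniformly for $\zeta'$ on the two circles. Hence $\tilde u(\zeta)=\cM k(\zeta,\cdot)$ tends to the constant $u_0=\cM\tilde u$. The function
\[
k_0(\zeta,\zeta')=k(\zeta,\zeta')-\tilde u(\zeta)-\tilde u(\zeta')+u_0
\]
therefore tends to $0$ when either variable approaches the unit circle. Applying \eqref{eq:ann} in each variable in turn, we obtain near the unit circle
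\begin{equation}\label{eq:k0}
|k_0|+(1-|\zeta|)|\nabla_1k_0|\le C(1-|\zeta|)(1-|\zeta'|).
\end{equation}
Together with \eqref{eq:ann} for $\tilde u$ and \eqref{eq:koebe}, this gives near $\Ga$
\begin{equation}\label{eq:hhD}
|u-u_0|+d|\nabla u|+|h-h_D+u_0|+d|\nabla(h-h_D)|\le C\delta .
\end{equation}
This proves the bounds in (A1) for $h$, and for those $u_k$ with $\Ga_k=\Ga$.

Finally let $\Ga_k\ne\Ga$. For $z$ near $\Ga$, the value $u_k(z)$ is a combination of means of $G(z,w)$ over $w$ in a fixed compact subset of $\Om$. By (A2) and the symmetry of $G$, both $G(z,w)$ and $d(z)\nabla_1G(z,w)$ are bounded for these $z$ and $w$. \qed

\section{Proof of Theorem~\ref{thm:chor}}\label{sec:chor}

We keep the notation of Section~\ref{sec:green} and put $G_0(z,w)=G(z,w)-u(z)-u(w)+u_0$. Cover $\Ga$ by finitely many open discs $B$, each with a unit vector $e=e_B$, such that in the doubled disc $D$ is the side of a Lipschitz graph over $\R e$ into which $ie$ points.

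\begin{Lem}\label{lem:lip}
There are $c>0$ and $\lambda>\frac12$ such that the following holds near $\Ga$.

\noindent a) $\ska{i\nabla h,e_B}\ge c/d$ in each disc $B$.

\noindent b) For every $\eta>0$ one has $|G_0(z,w)|+d(z)|\nabla_1G_0(z,w)|\le C_\eta\,d(z)^\lambda d(w)^\lambda$ if $|z-w|\ge\eta$.

\noindent c) If $\Ga$ is of class $\cC^1$, then $2\pi h+\log(2d)\to-2\pi u_0$ and $2\pi d\nabla h-\nu\to0$ as $d\to0$. Here $\nu$ is the exterior unit normal at a nearest point of $\Ga$.
\end{Lem}

\begin{proof}
By \eqref{eq:hhD} it suffices to prove a) and c) for $h_D$, with $u_0=0$. Let $p_m\in B\cap D$ with $d(p_m)\to0$. A subsequence of the domains $(D-p_m)/d(p_m)$ converges in the sense of kernels to a Lipschitz epigraph $D_\infty\ni0$. By Carath\'eodory's kernel theorem \cite[Chapter 1]{Po} the Riemann maps converge locally uniformly. (If $\infty\in D$, first apply a M\"obius transformation.) Therefore
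\[
h_D(p_m)+\tfrac1{2\pi}\log d(p_m)\to h_\infty(0),\qquad d(p_m)\nabla h_D(p_m)\to\nabla h_\infty(0),
\]
where $g_\infty$ and $h_\infty$ belong to the Dirichlet Green function of $D_\infty$. If $\Ga$ is of class $\cC^1$, then $D_\infty$ is a half-plane, and c) follows.

In general $D_\infty+tie\subset D_\infty$ for $t>0$. The Green function increases with the domain, so
\[
q(z,w)=-\pa_t\big|_{t=0}\,g_\infty(z+tie,w+tie)\ge0 .
\]
This function is harmonic in each variable. If $q(0,0)=0$, the minimum principle applied twice gives $q\equiv0$. Then $h_\infty$ is constant in the direction $ie$, which is impossible because it tends to $\infty$ at the graph. Hence $\ska{i\nabla h_\infty(0),e}=q(0,0)>0$. Since the sequence was arbitrary, a) follows.

For b), note that $-\log|f^{-1}|$ is harmonic near $\Ga$ and vanishes on $\Ga$. The uniform exterior cone condition and the usual barrier in a sector of opening less than $2\pi$ give $\delta\le Cd^\lambda$ with some $\lambda>\frac12$. Since $\Ga$ is a Jordan curve, $f$ extends to a homeomorphism up to the boundary \cite[Chapter 2]{Po}. So if $z=f(\zeta)$ and $w=f(\zeta')$ satisfy $|z-w|\ge\eta/2$, then $|\zeta-\zeta'|$ is bounded below. Now
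\[
G_0(z,w)=G_\D(\zeta,\zeta')+k_0(\zeta,\zeta'),\qquad0\le G_\D(\zeta,\zeta')\le\frac{\delta(z)\delta(w)}{\pi|\zeta-\zeta'|^2}.
\]
With \eqref{eq:k0} this bounds $G_0$. The interior gradient estimate then bounds $\nabla_1G_0$.
\end{proof}

Put $V=h-2(N-1)u+\frac1{2\pi}\log T$. Up to an additive constant,
\[
K=\sum_jV(z_j)-\sum_{j\ne k}G_0(z_j,z_k).
\]
By \eqref{eq:hhD} and Lemma~\ref{lem:lip}\,a), $V$ has no critical points near $\Ga$, and $V\to\infty$ at $\Ga$. Its level sets near $\Ga$ are therefore closed curves that foliate an annulus $U$. We use action-angle coordinates as a chart. Thus $Ta$ is the area between a level curve and $\Ga$, and $\theta$ is the normalized time of the flow of $i\nabla V$. Then $V$ is a decreasing function of $a$. The area of $\{z\in\Om:d(z)<\rho\}$ is comparable to $\rho$, so
\[
\big|V+\tfrac1{2\pi}\log(d/T)\big|\le C,\qquad\big|V+\tfrac1{2\pi}\log a\big|\le C,\qquad d|\nabla V|\le C
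\]
with $C$ independent of $T$. Put $A=C+4$. Choose $0<\beta<1<\alpha$ such that $a-\frac1{2\pi}\log a\ge C+A+2$ for $a\in\{\alpha,\beta\}$.

We introduce two parameters. The first, $b$, is large and independent of $T$, with $|V|<b$ on $\{\beta\le a\le\alpha\}$. The second, $\eta>0$, will be chosen after $b$. The symbols $o(1)$ refer to $T\to0$ with $b$ and $\eta$ fixed.

Let $\phi$ be the odd function with $\phi(s)=b+\phi_0(s-b)$ for $s\ge0$. Let $\psi$ be smooth, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Put
\[
P=\phi(V),\qquad\chi=\phi'(V),\qquad R(z,w)=-\chi(z)\chi(w)\,\psi\big(|z-w|/\eta\big)\,G_0(z,w).
\]
For small $T$ the set $\{|V|\le b+1\}$ is compact in $U$, and $d$ is comparable to $T$ on it. So these functions extend to tame functions. By Lemma~\ref{lem:lip}\,b),
\[
|R|+|\nabla_1R|=O(T^{2\lambda-1})=o(1).
\]

Consider the shifted case of Section~\ref{sec:hilbert} with $y=a$, $n_1=1$ and
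\[
\cA=\oint_\ga a\,\dd\theta+\int_0^1\Big(P(\ga(t))+\sum_{k=1}^{N-1}R\big(\ga(t),\ga(t+\tfrac kN)\big)\Big)\dd t .
\]
Take $\sigma_1$ as required in Lemma~\ref{lem:bounds}. For small $T$ that lemma gives (L1) and (L2) with $Q=[\beta,\alpha]$, $y^*=1$ and $A_1^\pm=\pm A$. Condition (L3) is void. Proposition~\ref{prop:link} yields a critical point $\ga=\ga_T$ with $|\cA|\le A$. The loop $\ga$ is not constant, so it avoids the region where $P$ is flat and $\chi$ vanishes, and lies in $\{|V|<b+1\}$. It satisfies
\begin{equation}\label{eq:chor}
\dot\ga=Ti\Big(\nabla P(\ga)+2\sum_{k=1}^{N-1}\nabla_1R\big(\ga,\ga(\cdot+\tfrac kN)\big)\Big).
\end{equation}
Since $T|\nabla P|=O(1)$, we get $\frac{\dd}{\dd t}P(\ga)=o(1)$ uniformly.

Suppose that $P(\ga)\le-b$ at some time. Then $V<-b+1$ at all times, and $|\dot\ga|\le C'e^{-2\pi b}+o(1)$ with $C'$ independent of $b$. But $\ga$ passes within $o(1)$ of every point of $\Ga$, so its length is at least $\frac12\operatorname{diam}\Ga$. This is impossible for large $b$.

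Suppose that $P(\ga)\ge b$ at some time. Then $b-1<V<b+1$ at all times. Lemma~\ref{lem:area} applies with $\rho=Te^{-2\pi b}$, and with $c_1$, $c_2/T$ and $c_3$ independent of $b$ and $T$. Indeed, $m_\ga=1$ on $\{V<b-1\}$ because $V$ decreases in $a$. So $C_*$ is independent of $b$ and $T$, and $\cA\ge b-2-C_*$. For large $b$ this contradicts $\cA\le A$.

We now fix $b$, independently of $\eta$ and $T$, so that both cases are excluded for small $T$. Then $|V(\ga)|<b$, so $d(\ga)$ is comparable to $T$, and \eqref{eq:chor} becomes
\begin{equation}\label{eq:vel}
\dot\ga=Ti\nabla h(\ga)+o(1).
\end{equation}
By Lemma~\ref{lem:lip}\,a) there are $c'',C''>0$, independent of $\eta$, such that for small $T$
\[
|\dot\ga|\le C'',\qquad\ska{\dot\ga,e_B}\ge c''\quad\text{while }\ga\in B .
\]
Let $\cL$ be the set of Lipschitz loops $\R/\Z\to\Ga$ of degree one that satisfy these inequalities almost everywhere. This set is compact in the uniform topology and independent of $\eta$. It contains all limit points of $\ga_T$ as $T\to0$. Its elements are locally injective and have degree one, so they are homeomorphisms. Therefore
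\[
c_0=\min\big\{|\ga_0(t)-\ga_0(t+\tfrac kN)|:\ \ga_0\in\cL,\ t\in\R,\ 1\le k<N\big\}>0 .
\]
Choose $\eta=c_0/3$. For small $T$ we then have $|\ga(t)-\ga(t+\frac kN)|>2\eta$ for all $t$ and $1\le k<N$. All cut-offs in \eqref{eq:chor} are now inactive, and $z_k(t)=\ga\big(\frac tT+\frac{k-1}N\big)$ solves \eqref{eq:HS}. The period $T$ is minimal because the winding number is $1$. This proves (1) and (2).

Finally let $\Ga$ be of class $\cC^1$, and put $r_T=d(\ga_T(0))$. The oscillation of $V(\ga_T)$ is $o(1)$. By Lemma~\ref{lem:lip}\,c) and \eqref{eq:vel},
\[
d(\ga_T)=r_T(1+o(1)),\qquad\dot\ga_T=\frac T{2\pi r_T}\,i\nu+o(1)
\]
uniformly. Every limit point of $\ga_T$ is thus a $\cC^1$ limit, and it parametrizes $\Ga$ with constant speed. This speed must be $L$, so $T/(2\pi r_T)\to L$. If we shift time so that $\ga_T(0)$ tends to a fixed point of $\Ga$, the limit is unique. This proves (3). \qed

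\end{document}
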